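# Stability of Long-Period Traveling Waves Bifurcating from a Cycle of Unstable Fronts in the May–Leonard System

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the May–Leonard (rock–paper–scissors) reaction–diffusion system, each of three species invades another through a traveling front. Every such front is unstable, yet computations show that long periodic trains of them can be stable. We prove this and determine the threshold. Let $a$ be the growth rate of an invading species and $b>a$ the decay rate of a displaced one. First, for general cyclic systems with pulled fronts, we construct periodic waves of every large period and show that they are diffusively spectrally stable if $b>3a$ and unstable if $b<3a$. Second, we verify the hypotheses for the May–Leonard system in an explicit unbounded parameter region. Finally, we deduce nonlinear stability for $b>3a$. In this range slow diffusion sustains three species that cannot persist when well mixed.

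## 1. Introduction

The diffusive May–Leonard system [11]
$$\partial_tu_j=\Delta u_j+u_j(1-u_j-\alpha u_{j+1}-\beta u_{j+2}),\qquad j\in\mathbb Z/3\mathbb Z,\tag{1.1}$$
is the standard model for three populations that dominate one another cyclically. Such communities occur among lizards [20] and bacterial strains [7]. Throughout, we assume
$$a:=1-\alpha>0,\qquad b:=\beta-1>a.\tag{1.2}$$
Where one species is resident, a second then grows at rate $a$ and the third declines at rate $b$.

Two features of (1.1) are relevant here. Without diffusion, the heteroclinic cycle through the single-species states is attracting, and each population repeatedly comes arbitrarily close to extinction. With slow diffusion, simulations show lasting coexistence in spirals and periodic traveling waves [13, 15]. A long wave of this kind is a sequence of invasion fronts, each of which runs into an unstable state.

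We study these waves. Write $F(u)$ for the reaction term and $S(u_1,u_2,u_3)=(u_2,u_3,u_1)$, so that $F\circ S=S\circ F$. In one dimension, and in the frame $\xi=x+ct$, the system reads
$$u_t=u_{\xi\xi}-cu_\xi+F(u).\tag{1.3}$$
A *wave train with spacing $L$* is a solution with positive components of
$$Y''-cY'+F(Y)=0,\qquad Y(\xi+L)=SY(\xi).\tag{1.4}$$
It has period $3L$. The linearization about it is $\mathcal L=\partial_\xi^2-c\partial_\xi+F'(Y)$.

**Notation.** We put $e_-=(0,1,0)$, $e_+=Se_-=(1,0,0)$, $\ell=L/2$, $I=[-\ell,\ell]$ and $d(\xi)=\operatorname{dist}(\xi,L\mathbb Z)$. The relation $A\asymp B$ means that $A/B$ lies between two positive constants.

### 1.1. Diffusive spectral stability

Let $\mathcal L_\varrho$ denote $\mathcal L$ acting on functions with
$$V(\xi+L)=\varrho SV(\xi).\tag{1.5}$$
The Bloch operator with Floquet multiplier $\varrho_0$ over the period $3L$ is the direct sum of the three operators $\mathcal L_\varrho$ with $\varrho^3=\varrho_0$. Hence $\sigma(\mathcal L)=\bigcup_{|\varrho|=1}\sigma(\mathcal L_\varrho)$, and the usual notion of stability [19] takes the following form.

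**Definition 1.1.** A wave train is *diffusively spectrally stable* if:

1. $\sigma(\mathcal L)\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$;
2. $\operatorname{Re}\sigma(\mathcal L_{e^{i\theta}})\le-\delta\theta^2$ for some $\delta>0$ and all $|\theta|\le\pi$;
3. $0$ is an algebraically simple eigenvalue of $\mathcal L_1$.

Spectra of long-period waves near a pulse were described by Gardner [3] and by Sandstede and Scheel [17]. The latter work uses Lin's method [10] to reduce the eigenvalue problem to jump conditions, and Li, Wang, Wu and Yu [9] carried this reduction over to heteroclinic loops. We use the same type of reduction. The resulting stability criteria do not apply to (1.1), because the rest states are unstable and the Melnikov integrals vanish. That unstable fronts can combine into a stable *pulse* was found in [12, 16].

For (1.1), Postlethwaite and Rucklidge [13, 14] used leading-order return maps and numerical continuation to identify three heteroclinic bifurcations at which the period diverges. Two of them, of Belyakov–Devaney type and of resonance type, occur at the limiting speeds in Theorem 1.2 below and meet at $b=3a$. Hasan, Osinga, Postlethwaite and Rucklidge [4] computed the spectra numerically. They found stable waves of very large period, and they observed that the stability boundary ends where these two bifurcations meet. To our knowledge neither observation has been proved, for any choice of parameters.

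**Theorem 1.2.** *Assume (1.2), $\alpha\beta\le\frac12$ and $b\ne3a$. For every sufficiently large $L$ there is a wave train $Y_L$ with spacing $L$ and speed $c_L$. As $L\to\infty$, we have $\sup_I|Y_L-H|\to0$, where $H$ is a front from $e_-$ to $e_+$.*

*(i) If $b>3a$, then $Y_L$ is diffusively spectrally stable. Its speed and the critical eigenvalue of $\mathcal L_{e^{i\theta}}$ are*
$$c_L=2\sqrt a-\frac{\pi^2}{\sqrt a\,L^2}+O(L^{-3}),\qquad\lambda_L(\theta)=\frac{2\pi^2}{\sqrt a\,L^3}\big(e^{-i\theta}-1+o(1)\big),$$
*where $o(1)$ tends to zero in $C^2[-\pi,\pi]$.*

*(ii) If $b<3a$, then $c_L=\frac{a+b}{\sqrt{2(b-a)}}+O(L^{-1})$, and $\mathcal L_1$ has an eigenvalue $(z_0+o(1))/L$ with $\operatorname{Re}z_0>0$. Thus $Y_L$ is spectrally unstable, even for perturbations of its own period.*

The papers [4, 13, 14] write $\alpha=1-\zeta$ and $\beta=1+\sigma+\zeta$. The theorem covers all $\sigma>0$ with $\zeta\ge1$, and the threshold is $\zeta=\sigma/2$. For the value $\sigma=3.2$ used in [4], it gives stability for $0.91\le\zeta<1.6$ and instability for $\zeta>1.6$.

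### 1.2. Nonlinear stability

Since (1.1) is strictly parabolic, Theorem 1.2(i) combines with known results [2, 5] to give stable coexistence.

**Theorem 1.3.** *Fix a wave train as in Theorem 1.2(i) and $n\ge1$. There are $\varepsilon_0,C,\delta>0$ with the following properties.*

*(a) Let $v_0$ be uniformly continuous on $\mathbb R$ with $\|v_0\|_\infty<\varepsilon_0$. The solution of (1.3) with initial value $Y_L+v_0$ is global, and there is a smooth phase $\psi$ such that*
$$\|u(t)-Y_L\|_\infty\le C\|v_0\|_\infty,\qquad\|u(\cdot-\psi(\cdot,t),t)-Y_L\|_\infty+\|\psi_\xi(t)\|_\infty\le\frac{C\|v_0\|_\infty}{\sqrt{1+t}}.$$

*(b) Let $v_0$ be continuous on $(\mathbb R/3L\mathbb Z)^n$ with $\|v_0\|_\infty<\varepsilon_0$. The solution of (1.1) with initial value $Y_L(x_1)+v_0(x)$ satisfies*
$$\sup_x|u(x,t)-Y_L(x_1+c_Lt+\psi_\infty)|\le Ce^{-\delta t}\|v_0\|_\infty$$
*for some $\psi_\infty\in\mathbb R$.*

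*In both cases all three densities stay above a positive constant.*

After rescaling, (b) gives a stable coexistence state on the unit torus for every sufficiently small diffusion coefficient.

**Remark 1.4.** The condition $\alpha\beta\le\frac12$ is used only to verify the scalar hypothesis (H4) below. Everything else holds under the linear determinacy condition $\alpha(1+\beta)\le2$ of [8]. We do not treat the borderline $b=3a$, or pushed fronts, which give the third bifurcation in [14].

### 1.3. Outline of the paper and sketch of the proofs

Section 2 treats general cyclic systems, and Section 3 verifies the hypotheses for (1.1). Two technical proofs are in the appendices.

The threshold comes from following one species while it is rare. It decays along one plateau and must recover along the next. At speed $2\sqrt a$ the two spatial rates are $\sqrt{a+b}-\sqrt a$ and $\sqrt a$, and the first is larger exactly when $b>3a$. The remnant of the species is then negligible, and each front merely cuts off the tail of the one behind it. This produces a speed correction of Brunet–Derrida type [1] and a repulsive interaction. If $b<3a$, the remnant seeds the next invasion, and the resulting delayed feedback is destabilizing.

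To prove this, we solve (1.4) and the eigenvalue problem up to one scalar jump. We evaluate the jump by Green's formula for the rare species. Eigenvalues away from the origin are excluded with exponential weights, as in [18], but with a different periodic weight for each species.

## 2. General case: existence and spectral analysis of periodic waves near a cycle of pulled fronts

### 2.1. Hypotheses and reduction

In this section $F$ is any nonlinearity of the form
$$F_j(u)=u_jG_j(u),\qquad G_j(u)=g(u_j,u_{j+1},u_{j+2}),\qquad g\in C^\infty(\mathbb R^3).\tag{2.1}$$

**Hypothesis (H1).** *We have $g(1,0,0)=0$ and $\partial_1g(1,0,0)<0$. The numbers $a=g(0,1,0)$ and $b=-g(0,0,1)$ satisfy $0<a<b$ and $b\neq3a$.*

Set
$$\mu=\min\big\{\sqrt a,\sqrt{(b-a)/2}\big\},\qquad\mu'=a/\mu,\qquad c_0=\mu+\mu'.$$
For $c\ge2\sqrt a$, let $\mu_-(c)\le\mu_+(c)$ be the roots of $\sigma^2-c\sigma+a$. At $c_0$ they equal $\mu$ and $\mu'$. For $c>0$, let $-\nu(c)<0<c+\nu(c)$ be the roots of $\sigma^2-c\sigma-b$. Then
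$$\mu=\mu'<\nu(c_0)\quad\text{if }b>3a,\qquad\nu(c_0)=\mu<\mu'\quad\text{if }b<3a.\tag{2.2}$$

**Hypothesis (H2).** *For $c=c_0$, equation (1.3) has a steady state $H=(P,Q,0)$ with $P,Q>0$ and $H(\pm\infty)=e_\pm$. The function $e^{-\mu'\xi}P$ is unbounded as $\xi\to-\infty$.*

We translate $H$ so that $P'(0)\neq0$. Let $\mathcal M$ be the linearization at $(P,Q)$ of the first two equations with $u_3=0$.

**Hypothesis (H3).** *Every solution of $\mathcal Mv=0$ with $v(\pm\infty)=0$ is a multiple of $(P',Q')$. If $b>3a$, $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $\mathcal Mv=\lambda v$ has no nonzero solution with $v(\pm\infty)=0$ and $v_1=O(e^{\mu\xi})$ as $\xi\to-\infty$.*

The last hypothesis says that the third species cannot establish itself on the front.

**Hypothesis (H4).** *The solution of $R''-c_0R'+G_3(H)R=0$ that decays at $-\infty$ has no zeros, and $e^{-\mu\xi}R$ is unbounded as $\xi\to+\infty$.*

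We normalize $R(0)=1$.

**Theorem 2.1.** *Under (H1)–(H4), all conclusions of Theorem 1.2 hold for the nonlinearity (2.1).*

The functions $P,Q,R$ solve scalar linear equations whose coefficients converge exponentially. Therefore, if $b>3a$,
$$A_P:=\lim_{\xi\to\infty}\big(e^{\mu\xi}P(-\xi)\big)'>0,\qquad A_R:=\lim_{\xi\to\infty}\big(e^{-\mu\xi}R(\xi)\big)'>0.\tag{2.3}$$
If $b<3a$, then
$$(P'/P)(-\infty)=\mu,\qquad(Q'/Q)(+\infty)=-\mu,\qquad(R'/R)(+\infty)=\mu'.\tag{2.4}$$

In the rest of this section $L$ is large, $|c-c_0|+|\lambda|$ is small unless stated otherwise, and $\frac12\le|\varrho|\le2$. Constants are independent of these parameters. The symbol $o(1)$ refers to the limit $(L,c,\lambda)\to(\infty,c_0,0)$, uniformly in $\varrho$.

The equilibria $e_\pm$ of the profile equation are hyperbolic. Fix $\eta>0$ such that their spatial exponents at $c_0$ satisfy $|\operatorname{Re}\sigma|>4\eta$, and put $\|V\|=\sup_Ie^{\eta|\xi|}|V(\xi)|$.

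In the four-dimensional subspace $u_3=u_3'=0$, the unstable manifold of $e_-$ has dimension three and the stable manifold of $e_+$ has dimension two. By (H3) they meet transversally. So $H$ continues to a continuous family of fronts $H_c$ for $c$ near $c_0$. These converge to $e_\pm$, with their derivatives, at rate $e^{-3\eta|\xi|}$. They need not be positive.

We next consider a boundary-value problem in which only $V_3'$ may jump:
$$\begin{aligned}&V''-cV'+(F'(Y)-\lambda)V=f\quad\text{on }I\setminus\{0\},\\&V,\ V_1',\ V_2'\text{ are continuous at }0,\qquad V_1(0)=p,\\&(V,V')(\ell)-\varrho\,(SV,SV')(-\ell)=D.\end{aligned}\tag{2.5}$$

**Lemma 2.2.** *If $Y$ is continuous and $\sup_I|Y-H|$ is small, then (2.5) has a unique solution, and*
$$\|V\|+\|V'\|\le C\big(\|f\|+|p|+e^{\eta\ell}|D|\big).$$

The proof is in Appendix A.

Substitute $Y=H_c+V$ in (1.4), allowing $Y_3'$ to jump at $0$. This gives (2.5) with coefficient $F'(H_c)$, with $\lambda=p=0$ and $\varrho=1$, with $f$ quadratic in $V$, and with $D=O(e^{-3\eta\ell})$. The contraction principle yields a real solution, continuous in $c$, with $\|V\|+\|V'\|\le Ce^{-\eta L}$. In particular,
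$$|Y-e_\pm|+|Y'|+|Y''|\le Ce^{-3\eta|\xi|}\qquad(\xi\in I,\ \pm\xi>0).\tag{2.6}$$

Extend $Y$ by $Y(\xi+L)=SY(\xi)$, and put $r=Y_3$ and $\Gamma=G_3(Y)$. Then
$$r(\xi)=Y_1(\xi-L)=Y_2(\xi+L),\qquad r''-cr'+\Gamma r=0\quad\text{on }[-L,L]\setminus\{0\}.$$
Moreover, $\Gamma=a+O(e^{-\eta d})$ on $[0,L]$ and $\Gamma=-b+O(e^{-\eta d})$ on $[-L,0]$. The function $Y$ solves (1.4) exactly when
$$J(c,L):=r'(0+)-r'(0-)=0.$$

To compute such jumps we introduce a test function. Fix $\varepsilon>0$ small compared with $\mu$ and with the gap in (2.2). Then fix a large $M$ and put $\xi_\pm=\pm(L-M)$. Let $Z\not\equiv0$ solve
$$Z''-cZ'+(\Gamma-\lambda)Z=0,\qquad Z'(\xi_-)=(c+\nu(c))Z(\xi_-).$$
We write $Z_0$ for $Z$ at $\lambda=0$.

**Lemma 2.3.** *We may normalize $Z(0)=1$, and then $Z\to R$ in $C^1_{\rm loc}$. On $[\xi_-,-M]$ we have $Z\neq0$ and $|Z'/Z-c-\nu(c)|\le\varepsilon$. If $b<3a$, then also $Z\ne0$ and $|Z'/Z-\mu_+(c)|\le\varepsilon$ on $[M,\xi_+]$. For $\lambda=0$, both deviations are $O(e^{-\eta'd(\xi)})$ for some $\eta'>0$.*

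*Proof.* With $\sigma=c+\nu(c)$, the deviation $\chi=Z'/Z-\sigma$ satisfies
$$\chi'=-(2\sigma-c)\chi-\chi^2-(\Gamma+b-\lambda).$$
Here $2\sigma-c$ is bounded below by a positive constant, and the last term is small on $[\xi_-,-M]$. So the disc $|\chi|\le\varepsilon$ is forward invariant there. For $\lambda=0$, Gronwall's inequality gives the exponential bound.

Normalize $|Z(0)|+|Z'(0)|=1$. Every local limit of $Z$ solves the equation in (H4) and decays at $-\infty$. It is therefore a nonzero multiple of $R$, which proves the first claim.

On $[M,\xi_+]$ we repeat the first argument with $\sigma=\mu_+(c)$ and with $\Gamma-a$ in place of $\Gamma+b$. The initial deviation is small by (2.4). ∎

Put $[W,Z]=e^{-c\xi}(W'Z-WZ')$. Suppose that $W$ is continuous and solves $W''-cW'+(\Gamma-\lambda)W=f$ away from $0$. Then $[W,Z]'=e^{-c\xi}Zf$. Hence, for $0<\xi_*\le L$,
$$W'(0+)-W'(0-)=[W,Z](\xi_*)-[W,Z](\xi_-)-\int_{\xi_-}^{\xi_*}e^{-c\xi}Zf\,d\xi.\tag{2.7}$$

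When $b>3a$, the exponents $\mu$ and $\mu'$ coincide, and we need a second lemma. For $|k|\le\eta/4$ let $s(\xi)=k^{-1}\sinh k\xi$.

**Lemma 2.4.** *Let $y''=k^2y+\varphi$ on $[0,\ell]$, with $|y(0)|+|y'(0)|\le C$ and $|\varphi|\le Ce^{-\eta\xi}(|y|+1+\xi)$. Then*
$$y=As+Bs',\qquad y'=As'+Bs'',$$
*where $A$ and $B$ are bounded functions with $|A'|+|B'|\le Ce^{-\eta\xi/4}$. If $y\to y_\infty$ in $C^1_{\rm loc}$ as $(\ell,k)\to(\infty,0)$, then $A(\ell)\to y_\infty'(\infty)$.*

*Proof.* Variation of constants gives $A'=s'\varphi$ and $B'=-s\varphi$. Since $|s|+|s'|\le(1+\xi)e^{\eta\xi/4}$, we obtain $|A'|+|B'|\le Ce^{-\eta\xi/4}(1+|A|+|B|)$. Gronwall's inequality gives the bounds. For fixed $\xi$ we have $A=y's'-ys''\to y_\infty'$, and the bound on $A'$ gives the last claim. ∎

### 2.2. Existence of periodic solutions

**Proposition 2.5.** *Let $b>3a$. There is a wave train with $c=2\sqrt{a-\omega^2}$ and $\omega=\pi/L+O(L^{-2})$. It satisfies*
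$$0<r(\xi)\le C(1+d(\xi))\,e^{-\mu(L-|\xi|)}\qquad(|\xi|\le L),\tag{2.8}$$
$$[r',Z_0](\ell)=-e^{-\mu L}\big(A_PA_R+o(1)\big).\tag{2.9}$$

*Proof.* **Step 1: solving $J=0$.** Let $c=2\sqrt{a-\omega^2}$ with $\pi/2\le\omega L\le3\pi/2$. Then $(c/2-\mu)L\to0$. Lemma 2.4, with $k=i\omega$, applies to
$$y_0(\xi)=e^{-c\xi/2}Z_0(\xi),\qquad y_1(\xi)=e^{c\xi/2}Y_1(-\xi).$$
Denote their coefficients at $\xi=\ell$ by $A_i,B_i$. By (2.3), $A_0\to A_R$ and $A_1\to A_P$. We have $s(\xi)\ge\xi/4$ and $|s'|\le1$ on $[0,\ell]$, and the local limits of $y_0,y_1$ are positive. It follows that
$$y_0\asymp y_1\asymp1+\xi\quad\text{on }[0,\ell].\tag{2.10}$$

Since $r(\xi)=e^{-c(L-\xi)/2}y_1(L-\xi)$, the addition formulas give
$$-e^{cL/2}[r,Z_0](\ell)=(y_0y_1)'(\ell)=A_0A_1s(L)+(A_0B_1+A_1B_0)s'(L)+k^2B_0B_1s(L).\tag{2.11}$$
By Lemma 2.3 and the inequality $\nu(c_0)>\mu$,
$$e^{-c\xi}(|Z|+|Z'|)\le Ce^{(\mu+2\varepsilon)\xi}\quad\text{on }[\xi_-,0].\tag{2.12}$$
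Thus $N:=[r,Z_0](\xi_-)=O(e^{-(\mu+2\varepsilon)L})$, and (2.7) yields
$$e^{cL/2}J=-\big(A_PA_R+o(1)\big)\frac{\sin\omega L}{\omega}+O(1).$$
This changes sign between the endpoints of the range of $\omega$. At a zero, $\sin\omega L=O(1/L)$. Fix such a zero.

**Step 2: positivity.** Now $[r,Z_0]\equiv N$, and $Z_0>0$ on $[\xi_-,\ell]$. The ratio $q=r/Z_0$ satisfies $q'=N/y_0^2$, so it is monotone on this interval. It is positive at both ends, because $r(\xi_-)=Y_2(M)\to Q(M)$ and $y_1(\ell)>0$. Together with (2.10), this gives $r>0$ on $[\xi_-,L]$.

On the rest of the period $[-3\ell,3\ell]$, the function $r$ is a translate of $Y_1|_{[0,\ell]}$ or of $Y_2|_{[-\ell,M]}$. These are uniformly close to $P$ and $Q$, which are bounded below there. So $Y$ is a wave train.

**Step 3: the estimates.** By (2.10), $q=q(\ell)+O(|N|)$ on $[-M,\ell]$, and
$$q(\ell)=e^{-cL/2}\,\frac{y_1(\ell)}{y_0(\ell)}=e^{-\mu L}\Big(\frac{A_P}{A_R}+o(1)\Big).$$
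With (2.10), this proves (2.8) on $[-M,L]$. On $[\xi_-,-M]$ we have $\mu^2+c\mu+\Gamma\le3a+\Gamma<0$. So $Ce^{-\mu(L+\xi)}$ is a supersolution there, and the maximum principle gives (2.8). On $[-L,\xi_-]$ the bound is trivial.

Finally, substitute $r=qe^{c\xi/2}y_0$ and $q'=N/y_0^2$. At $\xi=\ell$ this gives
$$[r',Z_0]=q\,(y_0y_0''-y_0'^2)+O(|N|)=-q\,\big(A_0^2+\omega^2B_0^2+o(1)\big)+O(|N|),$$
which is (2.9). ∎

For $b<3a$ put $\tau_\pm=1/(c_0\mp2\mu)$, so that $\tau_+>\tau_->0$.

**Proposition 2.6.** *Let $b<3a$. There is a wave train with $c=c_0+O(1/L)$. The constant $N=[r,Z_0]$ is negative, and*
$$0<e^{-c\xi}rZ_0\le C|N|\ \text{ on }[\xi_-,\xi_+],\qquad e^{-c\xi_\pm}Z_0(\xi_\pm)\asymp|N|.\tag{2.13}$$

*Proof.* By Lemma 2.3, $Z_0>0$ on $[\xi_-,\xi_+]$, and
$$e^{-c\xi_+}Z_0(\xi_+)\asymp e^{-\mu_-(c)L},\qquad e^{-c\xi_-}Z_0(\xi_-)\asymp e^{-\nu(c)L}.$$
At $\xi_\pm$ we have $r\asymp1$, and $r'/r$ is close to $\pm\mu$ by (2.4). So $Z_0'/Z_0-r'/r\asymp1$ at both points. Formula (2.7) gives
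$$J=C_1e^{-\nu(c)L}-C_2e^{-\mu_-(c)L},\qquad C_1\asymp C_2\asymp1.$$
The function $\mu_--\nu$ vanishes at $c_0$ with derivative $-\mu(\tau_+-\tau_-)\ne0$. Hence $J$ has a zero with $c=c_0+O(1/L)$. At this zero $N<0$, and the second part of (2.13) holds.

The product $\Pi=e^{-c\xi}rZ_0$ satisfies $\Pi'=(2Z_0'/Z_0-c)\Pi+N$. The coefficient is bounded, and it exceeds a positive constant outside $[-M,M]$. Integrating backward from $\xi_+$ gives $0<\Pi\le C|N|$. Positivity on the rest of the period follows from closeness to $H$, as before. ∎

### 2.3. Spectral stability for $b>3a$

We begin with a reduction valid in both cases. Let $Y$ be one of the wave trains just constructed. Let $V=V(\lambda,\varrho)$ solve (2.5) with $f=0$, $D=0$ and $p=Y_1'(0)\ne0$, and define
$$E(\lambda,\varrho)=V_3'(0+)-V_3'(0-).$$
This function is analytic and commutes with complex conjugation. Also $V(0,1)=Y'$, so $E(0,1)=0$.

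By uniqueness in Lemma 2.2, a small $\lambda$ is an eigenvalue of $\mathcal L_\varrho$ exactly when $E(\lambda,\varrho)=0$, and the eigenspace is then spanned by $V$. A solution of $(\mathcal L_\varrho-\lambda)\tilde V=V$, normalized by $\tilde V_1(0)=0$, must equal $\partial_\lambda V$, which forces $\partial_\lambda E=0$. Simple zeros are therefore algebraically simple eigenvalues.

Applying Lemma 2.2 to $V-Y'$ and using (2.6), we get
$$\|V-Y'\|+\|V'-Y''\|\le C\big(|\lambda|+e^{-\eta L}\big).\tag{2.14}$$
Extend $V$ by (1.5). Then $E$ is given by (2.7), with
$$W=V_3,\qquad f=-r\,G_3'(Y)V,\qquad|f|\le Cre^{-\eta d}.\tag{2.15}$$

For the rest of this subsection let $b>3a$.

**Lemma 2.7.** *There is $\delta>0$ such that the following holds for large $L$. The operator $\mathcal L_{e^{i\theta}}$ has an algebraically simple eigenvalue $\lambda_L(\theta)$ with the expansion in Theorem 1.2(i), with $\lambda_L(0)=0$, and with*
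$$\operatorname{Re}\lambda_L(\theta)\le-\frac{\pi^2}{\mu L^3}(1-\cos\theta).$$
*It has no other eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le\delta$.*

*Proof.* Put $k^2=\lambda-\omega^2$ with $\operatorname{Re}k\ge0$, and set $\hat E=-e^{\mu L}E/(\varrho A_PA_R)$.

**Step 1: expansion of $\hat E$.** Lemma 2.4 applies to $y_0=e^{-c\xi/2}Z$. It also applies to $y_2=e^{c\xi/2}V_1(-\xi)$, because
$$y_2''=k^2y_2+(a-G_1(Y))\,y_2-y_1\,G_1'(Y)V,$$
where $Y$ and $V$ are evaluated at $-\xi$. By (2.14), the local limit of $y_2$ is $e^{\mu\xi}P'(-\xi)$, whose derivative tends to $\mu A_P$.

Near $\xi=\ell$ we have $W=\varrho e^{-c(L-\xi)/2}y_2(L-\xi)$. So $-e^{cL/2}[W,Z](\ell)$ equals $\varrho$ times the right side of (2.11), with $y_2$ in place of $y_1$.

Take $\xi_*=\ell$ in (2.7). The remaining two terms are $O(e^{-\mu L})$. This follows from (2.8), (2.12), (2.15) and the bound $|y_0|\le C(1+\xi)e^{\eta\xi/4}$ on $[0,\ell]$. Hence
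$$\hat E(\lambda,\varrho)=(\mu+o(1))\frac{\sinh kL}{k}+O(1+|\cosh kL|).\tag{2.16}$$

**Step 2: the value at $\lambda=0$.** Subtract formula (2.7) for $E(0,1)=0$ from the one for $E(0,\varrho)$. We estimate the terms in turn.

- The boundary terms at $\xi_-$ and the integrals over $[\xi_-,-\ell]$ are $O(e^{-(\mu+\varepsilon)L})$.
- The integrals over $I$ differ by $O(e^{-(\mu+\eta)L})$, by (2.14).
- Lemma 2.4 applies to $e^{\eta L}$ times the difference of the two functions $y_2$. This gives $[W,Z_0](\ell)=\varrho[r',Z_0](\ell)+O(Le^{-(\mu+\eta)L})$.

Thus $E(0,\varrho)=(\varrho-1)[r',Z_0](\ell)+o(e^{-\mu L})$. By (2.9),
$$\hat E(0,\varrho)=1-\varrho^{-1}+o(1).\tag{2.17}$$

**Step 3: localization of zeros.** Suppose $\hat E=0$, $\operatorname{Re}\lambda\ge0$ and $|\lambda|\le\delta$. Put $x=kL$. For small $\delta$ and large $L$, (2.16) gives
$$|\sinh x|\le C|k|(1+|\cosh x|),\qquad\operatorname{Re}x^2\ge-\omega^2L^2\ge-10.$$
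If $|x|^2\ge40$, then $\operatorname{Re}x\ge3$ and $1+|\cosh x|\le2|\sinh x|$. This is impossible for small $|k|$.

So $|x|^2\le40$ and $x^{-1}\sinh x=O(1/L)$. As a function of $x^2$, the quotient $x^{-1}\sinh x$ has only the simple zero $-\pi^2$ in $\operatorname{Re}x^2\ge-10$. Therefore $\lambda L^2=x^2+\omega^2L^2=O(1/L)$.

**Step 4: the critical curve.** By (2.16),
$$L^{-1}\hat E(z/L^2,\varrho)\longrightarrow\mu\,\frac{\sin\sqrt{\pi^2-z}}{\sqrt{\pi^2-z}}$$
locally uniformly in $z$. The limit has derivative $\mu/(2\pi^2)$ at $z=0$. Cauchy's estimates give $\partial_\lambda\hat E=L^3\big(\mu/(2\pi^2)+o(1)\big)$ for $\lambda=O(L^{-3})$. With (2.17),
$$\hat E\Big(\frac{2\pi^2z}{\mu L^3},\varrho\Big)\longrightarrow z+1-\varrho^{-1}$$
locally uniformly in $z$.

Take a fixed disc in $z$ that contains $|z|\le4$ and the zeros from Step 3. By Rouché's theorem there is exactly one zero $z_L(\varrho)$ in it, and this zero is simple. The function $z_L$ is analytic for $\frac12<|\varrho|<2$ and converges uniformly to $\varrho^{-1}-1$. It therefore converges in $C^2$ on the unit circle.

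Finally, $z_L(1)=0$ and $\operatorname{Re}z_L(e^{i\theta})$ is even in $\theta$. So $\operatorname{Re}z_L(e^{i\theta})=\cos\theta-1+o(1)\theta^2$, which completes the proof. ∎

**Lemma 2.8.** *Fix $\delta>0$. For large $L$ and $|\varrho|=1$, the operator $\mathcal L_\varrho$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$ and $|\lambda|\ge\delta$.*

*Proof.* Suppose that such eigenvalues, with eigenfunctions $V$, exist along a sequence $L\to\infty$. Testing the equation with $V$ in $L^2(I)$ shows that they are bounded. We may assume that they converge to some $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$.

Define weights on $I$ by
$$(w_1,w_2)=\begin{cases}(e^{\mu\xi},e^{\eta\xi}),&\xi\le0,\\(e^{-\eta\xi},e^{-\mu\xi}),&\xi\ge0,\end{cases}\qquad w_3=e^{-\mu(L-|\xi|)}.$$
They extend continuously by $w(\xi+L)=Sw(\xi)$.

On either half of $I$, the two rare species satisfy $Y_j\le C(1+|\xi|)w_j$ by (2.8), and their weights are at most $e^{-\mu|\xi|}$. The resident species has weight $e^{-\eta|\xi|}$. Since $\partial_iF_j=Y_j\partial_iG_j$ for $i\ne j$, we obtain
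$$|\partial_iF_j(Y)|\,w_i/w_j\le C(1+d)e^{-\eta d}\qquad(i\ne j).\tag{2.18}$$
Normalize $\max_j\sup_\xi|V_j|/w_j=1$, with equality at some index $j$ and some $\xi_L\in I$. Passing to subsequences, we may fix $j$ and distinguish two cases.

*Case 1: $|\xi_L|\to\infty$.* By (2.18), $V_j(\xi_L+\cdot)/w_j(\xi_L)$ converges to a nonzero solution on $\mathbb R$ of $v''-2\mu v'+(\Gamma_0-\lambda)v=0$. The exponents of this equation are $\sigma=\mu\pm\sqrt{a-\Gamma_0+\lambda}$. One of the following holds.

- $\Gamma_0=a$ and $|v|\le e^{\mu\xi}$. But $\operatorname{Re}\sigma\ne\mu$, since $\operatorname{Re}\sqrt\lambda>0$.
- $\Gamma_0=-b$ and $|v|\le e^{-\mu\xi}$. But $\operatorname{Re}\sigma\ne-\mu$, since $\operatorname{Re}\sqrt{a+b+\lambda}\ge\sqrt{a+b}>2\mu$.
- $\Gamma_0=\partial_1g(1,0,0)$ and $|v|\le e^{\eta|\xi|}$. But $|\operatorname{Re}\sigma|>4\eta$.

Each alternative forces $v=0$, a contradiction.

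*Case 2: $\xi_L$ is bounded.* Then $(V_1,V_2,e^{\mu L}V_3)$ converges locally to a nonzero limit $(v_1,v_2,v_3)$. The pair $(v_1,v_2)$ solves $\mathcal Mv=\lambda v$ and is bounded by $(w_1,w_2)$. It vanishes by (H3).

By (2.18), the function $\phi=e^{-\mu\xi}v_3$ then satisfies
$$\phi''+(G_3(H)-a)\phi=\lambda\phi,\qquad|\phi|\le\max\{1,e^{-2\mu\xi}\}.$$
The inequalities $\operatorname{Re}\sqrt\lambda>0$ and $\operatorname{Re}\sqrt{a+b+\lambda}>2\mu$ force $\phi$ to decay exponentially at both ends. The self-adjoint operator on the left is nonpositive, because it annihilates the positive function $e^{-\mu\xi}R$. Hence $\lambda$ is real and nonpositive, a contradiction. ∎

Lemmas 2.7 and 2.8 give conditions 1 and 3 of Definition 1.1. They also show that $\operatorname{Re}\sigma(\mathcal L_{e^{i\theta}})<0$ for $0<|\theta|\le\pi$. For $\theta$ near $0$, all eigenvalues other than $\lambda_L(\theta)$ stay away from the imaginary axis. Condition 2 now follows from the bound on $\lambda_L$ and compactness. With Proposition 2.5, this proves part (i) of Theorem 2.1.

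### 2.4. Spectral instability for $b<3a$

**Lemma 2.9.** *If $b<3a$, then, locally uniformly in $z\in\mathbb C$,*
$$\frac{E(z/L,1)}{\mu N}\longrightarrow e^{z\tau_+}-2+e^{-z\tau_-}.$$

*Proof.* Let $\lambda=z/L$. The difference $\chi=Z'/Z-Z_0'/Z_0$ satisfies
$$\chi'=\lambda-(Z'/Z+Z_0'/Z_0-c)\chi,\qquad\chi(\xi_-)=0.$$
By Lemma 2.3, the coefficient is bounded, and its real part exceeds a positive constant outside $[-M,M]$. So $\chi=O(1/L)$ on $[\xi_-,\xi_+]$.

Where $\pm\xi>0$ and $d(\xi)\to\infty$, the coefficient tends to $1/\tau_\pm$, and hence $L\chi\to z\tau_\pm$. It follows that $Z/Z_0=\exp\int_0^\xi\chi$ is bounded. It tends to $e^{-z\tau_-}$, $1$ and $e^{z\tau_+}$ at bounded distance from $-L$, $0$ and $L$, respectively.

Take $\xi_*=\xi_+$ in (2.7). By (2.13) and (2.15), the integrand is bounded by $C|N|e^{-\eta d}$, and the boundary terms are $O(|N|)$. At the cost of an error $o(|N|)$, we may therefore make two replacements. We replace $V$ by $Y'$, using (2.14). We replace $Z/Z_0$ by its three limits on $[\xi_-,-\ell]$, $I$ and $[\ell,\xi_+]$.

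For $V=Y'$ and $Z=Z_0$, the integrand is $K'$, where $K=[r',Z_0]$. Consequently
$$E(z/L,1)=(e^{z\tau_+}-1)K(\ell)-(e^{-z\tau_-}-1)K(-\ell)+o(|N|).$$
With $\sigma=Z_0'/Z_0$, the equation for $r$ gives
$$K=(c-\sigma)N-(\sigma^2-c\sigma+\Gamma)\,e^{-c\xi}rZ_0.$$
By Lemma 2.3 and (2.13), $K(\pm\ell)=(\pm\mu+o(1))N$. The claim follows. ∎

By Hurwitz's theorem, it remains to find a zero with $\operatorname{Re}z>0$ of
$$\Psi(z)=1-2e^{-z\tau_+}+e^{-z(\tau_++\tau_-)}.$$

Suppose first that $\tau_+=n\tau$ and $\tau_-=m\tau$ with integers $n>m\ge1$. The product of the roots of $1-2x^n+x^{n+m}$ has modulus one. If no root lay in $|x|<1$, all would lie on the unit circle. This real polynomial would then equal its reciprocal $1-2x^m+x^{n+m}$, which is false. A root $x=e^{-z\tau}$ with $|x|<1$ gives the required zero.

Suppose next that $\tau_+/\tau_-$ is irrational. By Kronecker's theorem, suitable vertical translates of $\Psi$ converge locally uniformly to $1-2e^{-z\tau_+}-e^{-z(\tau_++\tau_-)}$. This function has a positive real zero, so Hurwitz's theorem gives a zero of $\Psi$ with positive real part.

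With Proposition 2.6, this proves part (ii) and completes the proof of Theorem 2.1. ∎

## 3. An example: stability of periodic waves in the May–Leonard system

### 3.1. Fronts and their spectral properties

Let $g(u,v,w)=1-u-\alpha v-\beta w$, assume (1.2) and $b\ne3a$, and let $c=c_0$. Then (H1) holds.

For $\alpha>0$ the two-species system is competitive, and its fronts are well understood [6, 8]. For $\alpha<0$ it is of predator–prey type. One change of variables makes it cooperative in both cases. Put
$$\gamma=\frac{2-\alpha}{\beta}\in(0,1),\qquad X_1=P-\gamma(1-Q),\qquad X_2=1-Q.$$
The system for $(P,Q)$ becomes $X_t=X''-cX'+f(X)$, where
$$f_1=-X_1\Big(1+\frac{X_1}{\gamma}\Big)+\frac{1-\gamma}{\gamma}(X_1+\gamma X_2)^2,\qquad f_2=(1-X_2)(\beta X_1+aX_2).$$
On the box $\mathcal B=[0,1-\gamma]\times[0,1]$ we have $P\ge\gamma X_2\ge0$ and
$$\partial_2f_1=2(1-\gamma)P\ge0,\qquad\partial_1f_2=\beta Q\ge0.\tag{3.1}$$
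The only zeros of $f$ in $\mathcal B$ are the corners $(0,0)$ and $(1-\gamma,1)$, which correspond to $e_-$ and $e_+$.

**Proposition 3.1.** *If $\alpha(1+\beta)\le2$, then (H2) and (H3) hold.*

*Proof.* The assumption says that $\gamma\ge\alpha$. Hence, on $\mathcal B$,
$$G_1=a-X_1-(\gamma-\alpha)X_2\le a.\tag{3.2}$$

**Step 1: existence.** Solve the parabolic system on $\xi>0$ with initial and boundary value $(0,\epsilon)$, where $0<\epsilon<\frac12$. This constant is a subsolution. By the comparison principle, the solution stays in $\mathcal B$ and is nondecreasing in $t$ and in $\xi$. It converges to a nondecreasing steady state whose limit at $+\infty$ is the upper corner.

By (3.2), $P_t\le P''-cP'+aP$. So $\gamma X_2\le P\le\gamma\epsilon e^{\mu\xi}$ for all $t$. The point at which the steady state has $X_2=\frac12$ therefore tends to $+\infty$ as $\epsilon\to0$. Translating this point to the origin and passing to the limit gives a nondecreasing front between the two corners.

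The strong maximum principle gives $P,Q>0$. The inequalities (3.1) are then strict, and the same principle gives $X_1',X_2'>0$.

**Step 2: the tail.** By (3.2),
$$\big(e^{-\mu\xi}(P'-\mu'P)\big)'=e^{-\mu\xi}(a-G_1)P\ge0,$$
with strict inequality for large $\xi$. The differentiated expression vanishes at $+\infty$, so it is at most a negative constant on $\xi\le0$. As $\mu'\ge\mu$, the same is true of $(e^{-\mu'\xi}P)'$. This proves (H2).

**Step 3: a Liouville property.** Let $\mathcal Mv=\lambda v$ with $\operatorname{Re}\lambda\ge0$ and $v(\pm\infty)=0$. Suppose that $v_2/X_2'\to0$ at $-\infty$. We claim that $v=0$.

By Kato's inequality and (3.1), $w=(|v_1+\gamma v_2|,|v_2|)$ is a weak subsolution of the cooperative operator $\partial_\xi^2-c\partial_\xi+f'(X)$. This operator annihilates $X'$.

Choose $T$ so large that $\partial_1f_1<0$ on $\xi\le-T$, and that on $\xi\ge T$ the matrix $f'(X)$ maps a fixed positive vector to a negative one. This is possible because $\partial_1f_1\to-1$ at $-\infty$, while the limiting matrix at $+\infty$ has eigenvalues $-1$ and $-b$.

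Let $t\ge0$ be the least number such that $w_2\le tX_2'$ on $(-\infty,T]$ and $w_1\le tX_1'$ on $[-T,T]$. Apply the maximum principle to the first equation on $(-\infty,-T]$ and to the system on $[T,\infty)$. It gives $w\le tX'$ on $\mathbb R$. If $t>0$, equality holds in one component at some point. The strong maximum principle then gives $w=tX'$, contradicting $v_2/X_2'\to0$. So $t=0$ and $v=0$.

**Step 4: verification of (H3).** At $-\infty$ the eigenvalue problem converges exponentially to
$$v_1''-cv_1'+(a-\lambda)v_1=0,\qquad v_2''-cv_2'-(1+\lambda)v_2=\beta v_1.$$
For $\lambda=0$, the positive exponents are $\mu$, $\mu'$ and one larger than $c$. Each solution of $\mathcal Mv=0$ that decays at $-\infty$ therefore has the form $\Theta(\xi)\big(C_v(\gamma,-1)+o(1)\big)$. Here $\Theta=e^{\mu\xi}$ if $b<3a$, and $\Theta=|\xi|e^{\mu\xi}$ if $b>3a$.

For $(P',Q')$ the constant $C_v$ is nonzero, by (H2). Subtracting a multiple of $(P',Q')$ and applying Step 3 proves the first part of (H3).

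In the second part, $v_1=O(e^{\mu\xi})$ implies $v_2=O(e^{\mu\xi})$, since the positive exponent of the second equation has real part larger than $c$. As $X_2'\asymp|\xi|e^{\mu\xi}$, Step 3 applies again. ∎

**Proposition 3.2.** *If $\alpha\beta\le\frac12$, then the front of Proposition 3.1 satisfies (H4).*

*Proof.* Put $m=1-P$. The function $n=m-Q$ vanishes at $\pm\infty$ and satisfies
$$n''-cn'-(P+Q)n=-(b-a)PQ\le0.$$
So $0<Q\le m$.

We claim that there is a Lipschitz function $h(\xi)\ge0$, integrable at $+\infty$, with $\sup h<\sqrt{a+b}$ and
$$h'+h^2-(c-2\mu)h+\alpha m-\beta Q\le0\quad\text{a.e.}\tag{3.3}$$
For $\alpha\le0$ take $h=0$. For $\alpha>0$ we construct $h$ in Appendix B.

Since $G_3(H)=a+\alpha m-\beta Q$, inequality (3.3) says that $\bar R=\exp(\mu\xi+\int_0^\xi h)$ is a supersolution of the equation in (H4). Choose the decaying solution $R$ to be positive near $-\infty$. There $R'/R\to c+\nu(c)\ge\mu+\sqrt{a+b}$, so $[R,\bar R]>0$ near $-\infty$.

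This Wronskian is nondecreasing as long as $R>0$. Hence $R/\bar R$ is increasing, and $R$ never vanishes. For $\xi\ge0$ we have $\bar R\asymp e^{\mu\xi}$, so $(R/\bar R)'=[R,\bar R]\,e^{c\xi}\bar R^{-2}$ is bounded below by a positive constant. Thus $e^{-\mu\xi}R$ is unbounded. ∎

*Proof of Theorem 1.2.* The conditions $\alpha<1$ and $\alpha\beta\le\frac12$ imply $\alpha(1+\beta)\le2$. By Propositions 3.1 and 3.2, Theorem 2.1 applies. ∎

### 3.2. Nonlinear stability

*Proof of Theorem 1.3.* The main theorem of [2] concerns reaction–diffusion systems with a smooth nonlinearity and a symmetric positive definite diffusion matrix. It states that every nonconstant, diffusively spectrally stable periodic wave satisfies the estimates in (a). So (a) follows from Theorem 1.2(i).

For (b), work in the moving frame and expand in Fourier series in $x_2,\dots,x_n$. The spectrum of the linearization is the union of the sets $\sigma(\mathcal L_\varrho)-|\kappa|^2$, over $\varrho^3=1$ and $\kappa\in\frac{2\pi}{3L}\mathbb Z^{n-1}$. It consists of an algebraically simple eigenvalue $0$ and a part contained in $\operatorname{Re}\lambda\le-2\delta$ for some $\delta>0$. Under these conditions, the curve of equilibria formed by the translates of $Y_L$ is exponentially stable with asymptotic phase [5, §5.1]. This is (b).

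The lower bound on the densities follows from $\min_{j,\xi}(Y_L)_j(\xi)>0$ after decreasing $\varepsilon_0$. ∎

## Appendix A. The linear boundary-value problem

*Proof of Lemma 2.2.* The solutions of the differential equation with a free jump in $V_3'$ form a seven-dimensional affine space, and (2.5) imposes seven further conditions. So it suffices to prove the estimate.

Suppose it fails along a sequence with $(L,c,\lambda)\to(\infty,c_0,0)$ and $\sup_I|Y-H|\to0$. Normalize $\|V\|+\|V'\|=1$, so that $\|f\|+|p|+e^{\eta\ell}|D|\to0$. Choose $\xi_L\in I$ with $e^{\eta|\xi_L|}(|V|+|V'|)(\xi_L)\ge\frac13$.

Assume first that $|\xi_L|\to\infty$. Continue $V$ across $\pm\ell$ by (1.5), and continue $Y$ and $f$ accordingly. The jumps this creates in $(V,V')$ are $O(|D|)$. A subsequence of $e^{\eta|\xi_L|}V(\xi_L+\cdot)$ therefore converges to a nonzero solution on $\mathbb R$ of $v''-c_0v'+F'(e_\pm)v=0$ with $|v|\le Ce^{\eta|\xi|}$. This contradicts the choice of $\eta$.

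Assume next that $\xi_L$ is bounded. A subsequence of $V$ converges, locally in $C^1$ on each closed half-line, to a nonzero decaying solution $v$ of the linearization at $H$ on $\mathbb R\setminus\{0\}$. Only $v_3'$ may jump, and $v_1(0)=0$.

The third component solves the equation in (H4). It vanishes for $\xi>0$, because both exponents at $+\infty$ are positive. For $\xi<0$ it is a multiple of $R$, and continuity at $0$ gives $v_3=0$. By (H3), $(v_1,v_2)$ is a multiple of $(P',Q')$. Since $P'(0)\ne0$, we get $v=0$, a contradiction. ∎

## Appendix B. Construction of the supersolution

We prove (3.3) for $\alpha>0$ and $\alpha\beta\le\frac12$. Since $\beta>2-\alpha$, we have $\alpha<0.3$, $\beta>1.7$ and $a+b>1$. Recall that $m=1-P\ge Q$.

**Lemma B.1.** *Let $\kappa>0$ solve $\kappa^2+c\kappa=a$, and let $n=\max\{2,b\}$. Then $P'\ge\kappa Pm$ and $Q\ge m^n$.*

*Proof.* We have $G_1=m-\alpha Q\ge am$. So $\phi=P'-\kappa Pm$ satisfies
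$$\phi'-\big(c-\kappa(1-2P)\big)\phi=P\Big(\kappa m\big(c-\kappa(1-2P)\big)-G_1\Big)\le0.$$
The coefficient is at least $c-\kappa>0$. If $\phi$ were negative somewhere, it would be unbounded. This proves the first inequality.

Let $\nu_1>0$ solve $\nu_1^2+c\nu_1=1$, and write $\nu=\nu(c)$. Then $n\nu_1>\nu$. At $+\infty$ we have $Q\asymp e^{-\nu\xi}$ and $m=O(\xi e^{-\min\{\nu,\nu_1\}\xi})$. Hence $\chi=\log Q-n\log m$ tends to $+\infty$ at $+\infty$, and it tends to $0$ at $-\infty$.

At a negative minimum of $\chi$ we would have $Q<m^n$ and
$$0\le\chi''=\beta P+Q-1-nP\Big(1-\frac{\alpha Q}{m}\Big)-(n^2-n)\frac{m'^2}{m^2}<\beta P+m^n-1-nP(1-\alpha m^{n-1}).$$
Since $n\ge2$, we have $1-m^n\ge P\big(1+(n-1)m^{n-1}\big)$. The right side is therefore at most $P\big(b-n-(n-1-n\alpha)m^{n-1}\big)\le0$. This contradiction proves the second inequality. ∎

We take $h$ to be a nondecreasing Lipschitz function of $m$, with $h(0)=0$, $h<1$ and $Pm\,\partial_mh\le h$. Because $c/2\ge\sqrt a\ge\mu$,
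$$\kappa+c-2\mu\ge\sqrt{2a}+\tfrac c2-2\mu\ge\kappa_0:=(\sqrt2-1)\sqrt a.$$
By Lemma B.1, inequality (3.3) then follows from
$$h^2+\alpha m-\kappa_0Pm\,\partial_mh\le\beta m^n.\tag{B.1}$$

*Case $\beta\le3$.* Here $n=2$ and $\kappa_0>\frac13$. For $h=3\alpha m$, the left side of (B.1) is at most $(9\alpha^2+\alpha)m^2\le\beta m^2$.

*Case $\beta>3$.* Here $n=\beta-1$, $\alpha<\frac16$ and $\kappa_0>\frac38$. Put $\tau=\beta P$. Let $h=3m/(2\tau)$ for $\tau\ge2$, and continue $h$ as a constant for $\tau\le2$. From $m\log m\ge-P$ we obtain
$$m^{\beta-\tau}\ge e^{-\tau}.\tag{B.2}$$

For $\tau\ge2$ we have $Pm\,\partial_mh=h$ and $\alpha m\le m(1-m)/(2\tau)$. Multiply (B.1) by $\tau^2/m^2$ and use (B.2). It then suffices to show
$$\frac94-\frac\tau2-\frac{\tau}{16m}\le3\tau^2e^{-\tau}m^{\tau-3}.$$

- For $2\le\tau\le3$, the left side is at most $\frac98$, and the right side is at least $27e^{-3}>1.3$.
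- For $3\le\tau\le4$, the left side is at most $\frac34-\frac3{16m}\le\frac34m$, and the right side is at least $48e^{-4}m>0.87m$.
- For $\tau\ge4$, the left side is nonpositive.

For $\tau\le2$ we have $m\ge m_1:=1-2/\beta$ and $h=\frac34m_1$. The left side of (B.1) is at most $\big(\frac9{16}+\frac1{2(\beta-2)}\big)m^2\le\frac{17}{16}m^2$. By (B.2) at $\tau=2$, the right side is at least
$$\beta m_1^{\beta-3}m^2\ge e^{-2}\frac{\beta^2}{\beta-2}\,m^2\ge8e^{-2}m^2>\tfrac{17}{16}m^2.$$
This proves (B.1), and hence (3.3). ∎
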